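\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,url}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{statement}{Statement}
\newcommand{\Con}{\mathrm{Con(ZFC)}}
\newcommand{\semi}{\texttt{;}}

\title{A Hand-Checkable Turing Machine\\ for the Consistency of Set Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yedidia and Aaronson showed that ZFC, if consistent, cannot determine the Busy
Beaver value $BB(7910)$. Their machine was produced by a compiler, and the
smaller machines found since also rely on software. We give a short proof that
needs no computer. We describe a one-tape, two-symbol Turing machine with at
most 6,905 states that halts if and only if ZFC is inconsistent. It closes a list
of 36 words under a single binary operation, using a seven-step program. The
words, the program, the correctness proof and the state count are all given in
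full.
\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

If ZFC is consistent, then a machine that searches for a contradiction in ZFC
runs forever, and by G\"odel's second incompleteness theorem ZFC cannot prove
that it does. It is easy to see that such a machine exists. The difficulty lies
in bounding its size. Yedidia and Aaronson~\cite{YA} gave the first explicit
bound for a machine whose behavior ZFC cannot settle: 7,910 states. Later work
has concentrated on lowering that number. Our aim is to prove their theorem in a
way that a reader can check completely with a pencil.

\subsection{Turing Machines}

We use the model of~\cite{YA}. A machine has one two-way infinite tape over
$\{0,1\}$, initially all $0$. In each step it reads a cell, writes to it, moves
one cell left or right, and enters a new state or halts. The halting state is not
counted.

\subsection{The Busy Beaver Function}

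$BB(n)$ is the greatest number of steps taken by an $n$-state machine that halts.
Since unused states can be added to a machine, $BB(n)$ also bounds the running
time of every halting machine with fewer states. It is known that
$BB(5)=47{,}176{,}870$~\cite{BB5}.

\subsection{Simplicity}

Three choices keep the proof short. First, one operation on words builds
formulas, instantiates axiom schemes, generalizes, and applies modus ponens.
Second, our schemes have no side conditions on variables, so the machine never
has to parse a formula. Third, the machine only reads old text and appends new
text. It needs three kinds of instruction, each with a small fixed cost in states.

\subsection{Implementation Overview}

Section~\ref{sec:main} restates the consistency of ZFC as a statement about
words. Section~\ref{sec:machine} builds a machine that tests this statement.
Besides G\"odel's theorem, we use three textbook facts.

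\begin{enumerate}
\item[(F1)] \emph{Completeness}~\cite[\S\S2.4--2.5]{End}. Every logical
consequence of a set $\Gamma$ of sentences in the language of set theory can be
derived by modus ponens and generalization from $\Gamma$, the tautologies, and
the following axioms, in which $i$ and $j$ are variables:
\begin{enumerate}
\item[(i)] $\forall i(\varphi\to\psi)\to(\forall i\varphi\to\forall i\psi)$;
\item[(ii)] $\varphi\to\forall i\varphi$, where $i$ is not free in $\varphi$;
\item[(iii)] $i=i$, and $i=j\to(\alpha\to\alpha')$, where $\alpha$ is atomic and
$\alpha'$ is $\alpha$ with some occurrences of $i$ replaced by $j$;
\item[(iv)] $\forall i\varphi\to\varphi[j/i]$, where $j$ is substitutable for $i$
in $\varphi$.
\end{enumerate}
The tautologies in turn follow by modus ponens from \L ukasiewicz's three schemes,
which are (L1)--(L3) of Table~\ref{tab:seeds}.
\item[(F2)] ZFC proves the \emph{Collection} scheme
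$\exists b\,\forall c\in a\,(\exists d\,\varphi\to\exists d\in b\;\varphi)$, where
$b$ is not free in $\varphi$~\cite[Ch.~6]{Jech}.
\item[(F3)] Let $\mathrm{ZF}^-$ be ZFC without Foundation and Choice. If
$\mathrm{ZF}^-$ is consistent, then so is ZFC~\cite[Chs.~IV, VI]{Kun}.
\end{enumerate}

\section{Related Work}

The machine of Yedidia and Aaronson~\cite{YA} tests a graph-theoretic statement of
Friedman, and is compiled through two purpose-built languages. We keep their
division of the machine into a printer and a processor. We do not use Friedman's
theorem, a compiler, or their compressed method of printing.

The closest earlier work is that of O'Rear~\cite{OR}, who searched directly for a
contradiction in a Metamath-style axiom system. With a new compiler he reached
1,919 and then 748 states. Riebel~\cite{Rie} gave an exposition of this
construction and lowered the count to 745. Machines with 636 and 432 states, due
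to Ridenour and to Wade, are reported in~\cite{BB5}. The Busy Beaver
wiki~\cite{wiki} now lists bounds below 150, and its discussion page reports a
formal verification of a 254-state machine; we have not examined these recent
constructions. To our knowledge, every earlier bound depends on software to
produce the machine or to verify it. Our bound is far from the record, and the
contribution here is the proof.

The logical ingredients are old. Predicate calculus without substitution is due
to Tarski~\cite{Tar} and Monk~\cite{Monk}, and the middle of the proof of
Lemma~\ref{lem:complete} follows their method. The use of $\neg\forall i\;i=j$ to
say that two variables are different is Megill's~\cite{Meg}. Writing $\forall bA$
in place of the condition ``$b$ is not free in $A$'' is borrowed from
Metamath~\cite{MW}. Our operation on words is a close relative of substitution and
detachment in Smullyan's elementary formal systems~\cite{Smu}, and of uniform
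replacement in van Wijngaarden's grammars~\cite{vW}.

\section{A Turing Machine that Tests the Consistency of ZFC}\label{sec:main}

\begin{theorem}\label{thm:main}
There is an explicit Turing machine $Z$ with at most 6,905 states such that,
provably in ZFC, $Z$ halts if and only if ZFC is inconsistent. Consequently:
\begin{enumerate}
\item[(a)] If ZFC is consistent, then $Z$ runs forever but ZFC does not prove this.
Nor does ZFC prove $BB(n)\le m$ for any numerals $n\ge6905$ and $m$. In
particular, it does not determine $BB(7910)$.
\item[(b)] If $\mathrm{ZFC}+\Con$ is consistent, then ZFC does not prove that $Z$
halts either.
\end{enumerate}
\end{theorem}

The independence result of~\cite{YA} assumes the consistency of a large-cardinal
theory called SRP. That theory extends ZFC and proves $\Con$, so its consistency
implies the hypotheses of both (a) and (b).

\subsection{The Mathematical Statement}

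The machine tests the following statement, whose terms we now define.

\begin{statement}\label{st}
No line obtainable from the seeds of Table~\ref{tab:seeds} by the operation $*$
begins with the letters $T$ and $\in$.
\end{statement}

There are sixteen \emph{letters}, of which the last eight are \emph{placeholders}:
\[
\semi\quad v\quad s\quad {\in}\quad {=}\quad \neg\quad {\to}\quad \forall
\qquad\qquad x\quad y\quad z\quad R\quad A\quad B\quad C\quad T.
\]
\emph{Expressions} are words in prefix notation. They come in three \emph{kinds}.
\begin{itemize}
\item The \emph{variable expressions} are $v,x,y,z$, and $si$ for any variable
expression $i$.
\item The \emph{relation expressions} are $\in$, $=$ and $R$.
\item The \emph{formula expressions} are $A,B,C,T$ and the words $rij$,
$\neg\varphi$, ${\to}\varphi\psi$ and $\forall i\varphi$. Here $r$ is a relation
expression, $i,j$ are variable expressions, and $\varphi,\psi$ are formula
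expressions.
\end{itemize}
As always in prefix notation, no formula expression is a proper prefix of another.
An expression is \emph{concrete} if it has no placeholders. We take
$v,sv,ssv,\dots$ as the variables of set theory, so that the concrete formula
expressions are exactly its formulas. For legibility we usually display formulas
in infix notation. For example, (L5) stands for the 13-letter word
${\to}\forall x{\to}AB{\to}\forall xA\forall xB$.

A \emph{line} is a placeholder $h$, its \emph{head}, followed by an expression $u$
of the same kind, its \emph{body}. We write it as $h:u$; the colon is not a letter.
Informally, the line says that $u$ is a permitted value of $h$. The permitted
values of $T$ are meant to be theorems.

For lines $L$ and $M=(h:u)$, the line $L*M$ is formed in two stages.
\begin{enumerate}
\item \emph{Detach.} If $h=T$ and $L$ has the form $T:(u\to\psi)$, replace $L$ by
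$T:\psi$.
\item \emph{Substitute.} Replace every $h$ in the body of $L$ by $u$.
\end{enumerate}
The \emph{obtainable} lines form the least set that contains the seeds and is
closed under $*$.

\begin{table}[t]
\centering
\emph{Thirteen grammar seeds, whose bodies have 21 letters in all:}
\begin{gather*}
x:v\qquad x:sx\qquad y:x\qquad z:x\qquad R:{\in}\qquad R:{=}\\
A:xRy\qquad A:\neg A\qquad A:(A\to B)\qquad A:\forall xA\qquad
B:A\qquad C:A\qquad A:A
\end{gather*}
\emph{Twenty-three seeds with head $T$ and the following bodies:}

\smallskip
{\small
\begin{tabular}{llr}
\hline
 & Body & Letters\\
\hline
(L1) & $A\to(B\to A)$ & 5\\
(L2) & $(A\to(B\to C))\to((A\to B)\to(A\to C))$ & 13\\
(L3) & $(\neg A\to\neg B)\to(B\to A)$ & 9\\
(L4) & $\forall xT$ & 3\\
(L5) & $\forall x(A\to B)\to(\forall xA\to\forall xB)$ & 13\\
(L6) & $\forall xA\to A$ & 5\\
(L7) & $\neg\forall xA\to\forall x\neg\forall xA$ & 11\\
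(L8) & $\forall x\forall yA\to\forall y\forall xA$ & 11\\
(L9) & $x=x$ & 3\\
(L10) & $\neg\forall x\neg\,x=y$ & 7\\
(L11) & $x=y\to(xRz\to yRz)$ & 11\\
(L12) & $x=y\to(zRx\to zRy)$ & 11\\
(L13) & $D(v,sx)$ & 7\\
(L14) & $D(sx,v)$ & 8\\
(L15) & $D(x,y)\to D(sx,sy)$ & 16\\
(L16) & $D(x,y)\to(D(x,z)\to(yRz\to\forall x\,yRz))$ & 23\\
\hline
(S1) & $\forall c(c\in a\leftrightarrow c\in b)\to a=b$ & 36\\
(S2) & $\exists c(a\in c\wedge b\in c)$ & 20\\
(S3) & $\exists b\forall c\forall d(c\in d\to(d\in a\to c\in b))$ & 36\\
(S4) & $\exists b\forall c(\forall d(d\in c\to d\in a)\to c\in b)$ & 36\\
(S5) & $\exists a\bigl(\exists b(b\in a\wedge\forall c\,\neg\,c\in b)\;\wedge$ & \\
     & $\qquad\forall b(b\in a\to\exists c(c\in a\wedge
        \forall d(d\in c\leftrightarrow(d\in b\vee d=b))))\bigr)$ & 110\\
(S6) & $\exists b\forall c(c\in b\leftrightarrow(c\in a\wedge\forall bA))$ & 50\\
(S7) & $\exists b\forall c(c\in a\to(\exists d\forall bA\to
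        \exists d(d\in b\wedge\forall bA)))$ & 48\\
\hline
 & Total & 492\\
\hline
\end{tabular}}
\caption{The 36 seeds. The following abbreviations are expanded before letters are
counted: $a,b,c,d$ are $v,sv,ssv,sssv$;\ \ $D(i,j)$ is $\neg\forall i\;i=j$;\ \
$\exists i$ is $\neg\forall i\neg$;\ \ $\varphi\vee\psi$ is $\neg\varphi\to\psi$;\ \
$\varphi\wedge\psi$ is $\neg(\varphi\to\neg\psi)$;\ \ and
$\varphi\leftrightarrow\psi$ is $(\varphi\to\psi)\wedge(\psi\to\varphi)$.}
\label{tab:seeds}
\end{table}

\subsection{Equivalence with Consistency}

A formula with free variables counts as a theorem when its universal closure is
one.

\begin{lemma}\label{lem:sound}
If Statement~\ref{st} is false, then ZFC is inconsistent.
\end{lemma}

\begin{proof}
A \emph{filling} assigns to each placeholder a concrete expression of its kind,
with a theorem of ZFC assigned to $T$. Call a line \emph{sound} if its head is not
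$T$, or if every filling turns its body into a theorem of ZFC.

The seeds are sound. Seed (L4) is generalization, and the instances of the other
seeds among (L1)--(L12) are logically valid. The formula $D(i,j)$ is logically
false if $i$ and $j$ are the same variable, and is a theorem of ZFC if they are
different. This settles (L13)--(L16). Seeds (S1)--(S5) are Extensionality,
Pairing, Union, Power Set and Infinity. Since $b$ is never free in
$\forall b\varphi$, fillings of (S6) and (S7) are instances of Separation and
Collection; the latter are theorems by (F2).

Now let $L$ and $M=(h:u)$ be sound. Detaching keeps $L$ sound, by modus ponens.
Substituting $u$ for $h$ and then applying a filling $\sigma$ is the same as
applying $\sigma$ with its value at $h$ changed to $\sigma(u)$. This changed
assignment is again a filling, because $M$ is sound. Hence $L*M$ is sound.

So every obtainable line is sound. If one begins with $T$ and $\in$, then ZFC
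proves $i\in j$ for some variables $i$ and $j$, and therefore proves
$\emptyset\in\emptyset$.
\end{proof}

\begin{lemma}\label{lem:complete}
If ZFC is inconsistent, then Statement~\ref{st} is false.
\end{lemma}

\begin{proof}
For a concrete formula $\varphi$, write $\vdash\varphi$ if the line $T:\varphi$ is
obtainable. We show that $\vdash$ has all the rules and axioms of (F1).

\emph{Rules.} If $h\ne T$ is a placeholder and $u$ is a concrete expression of its
kind, then $h:u$ is obtainable. This follows from the grammar seeds by induction on
$u$. For example, $A:\varphi$ and $A:\psi$ give $B:\psi=(B:A)*(A:\psi)$, and then
\[
\bigl((A:(A\to B))*(A:\varphi)\bigr)*(B:\psi)\;=\;A:(\varphi\to\psi).
\]
So in any seed we may replace the placeholders of the body other than $T$ by
arbitrary concrete expressions of their kinds. Also, for concrete
$i,\varphi,\psi$,
\[
(T:(\varphi\to\psi))*(T:\varphi)=T:\psi,\qquad
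(T:\forall iT)*(T:\varphi)=T:\forall i\varphi .
\]
Thus $\vdash$ is closed under modus ponens and generalization. By (L1)--(L3) we
may use propositional reasoning freely. Axiom (i) is (L5), and with generalization
it gives
\begin{equation}\label{mono}
\text{if }\vdash\varphi\to\psi,\text{ then }\vdash\forall i\varphi\to\forall i\psi.
\end{equation}

\emph{Axiom (ii).} Say that $i$ is \emph{idle} in $\varphi$ if
$\vdash\varphi\to\forall i\varphi$. By~\eqref{mono}, idleness passes between
$\vdash$-equivalent formulas. It also passes from $\varphi$ to $\neg\varphi$: if
$i$ is idle in $\varphi$, then by (L6) $\neg\varphi$ is equivalent to
$\neg\forall i\varphi$, in which $i$ is idle by (L7). We show by induction that $i$
is idle in every formula in which it is not free. Negations have just been dealt
with, and four cases remain.
\begin{itemize}
\item \emph{Atomic formulas.} Seeds (L13)--(L15) give $\vdash D(i,j)$ for all
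distinct variables $i,j$. Now apply (L16).
\item $\varphi\to\psi$. The variable $i$ is idle in $\neg\varphi$ and in $\psi$.
By~\eqref{mono}, each of these two formulas implies $\forall i(\varphi\to\psi)$.
Hence so does $\varphi\to\psi$.
\item $\forall j\varphi$ with $j$ different from $i$. We have
$\vdash\forall j\varphi\to\forall j\forall i\varphi$ by induction
and~\eqref{mono}. Now apply (L8).
\item $\forall i\varphi$. By (L7), $i$ is idle in $\neg\forall i\varphi$. Hence it
is idle in $\neg\neg\forall i\varphi$, and so in $\forall i\varphi$.
\end{itemize}

\emph{Axiom (iii).} This is (L9), together with at most two applications of (L11)
and (L12). Seed (L11) also gives $\vdash i=j\to(i=i\to j=i)$, so equality is
symmetric.

\emph{Axiom (iv).} If $j$ is $i$, this is (L6). Otherwise write $\varphi'$ for
$\varphi[j/i]$. We first show by induction on $\varphi$ that
\begin{equation}\label{leib}
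\vdash i=j\to(\varphi\leftrightarrow\varphi').
\end{equation}
The atomic case follows from (iii) and symmetry, and the connectives are immediate.
Let $\varphi$ be $\forall k\psi$. If $i$ is not free in $\varphi$, there is nothing
to prove. If it is, then $k$ is neither $i$ nor $j$, so $k$ is idle in $i=j$. The
induction hypothesis, \eqref{mono} and (L5) give
$\vdash\forall k\,(i=j)\to(\forall k\psi\leftrightarrow\forall k\psi')$,
and~\eqref{leib} follows.

From~\eqref{leib} we get $\vdash\varphi\to(\neg\varphi'\to\neg\,i=j)$. By
\eqref{mono} and (L5),
\[
\vdash\forall i\varphi\to(\forall i\neg\varphi'\to\forall i\neg\,i=j).
\]
The last formula on the right is refuted by (L10), and $i$ is idle in
$\neg\varphi'$. Hence $\vdash\forall i\varphi\to\varphi'$.

\emph{Conclusion.} Let $\Gamma$ consist of the universal closures of the concrete
instances of (S1)--(S7). By (F1), $\vdash\varphi$ holds for every logical
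consequence $\varphi$ of $\Gamma$. When $b$ is not free in $\varphi$, the formula
$\forall b\varphi$ is equivalent to $\varphi$. So, after renaming variables,
$\Gamma$ implies every instance of Separation and Collection, hence of
Replacement, and hence all of $\mathrm{ZF}^-$. If ZFC is inconsistent, then by
(F3) so is $\Gamma$, and $\vdash v\in v$. The line $T:{\in}vv$ then refutes
Statement~\ref{st}.
\end{proof}

\subsection{Implementation Methods}\label{sec:search}

The machine keeps a growing list of lines $\ell_1,\ell_2,\dots$, which starts as
the seeds in the order of Table~\ref{tab:seeds}. It works in rounds
$t=1,2,\dots$. In round $t$ it halts if $\ell_t$ begins with $T$ and $\in$.
Otherwise it appends
\[
\ell_t*\ell_t,\quad \ell_{t-1}*\ell_t,\quad\dots,\quad \ell_1*\ell_t .
\]

\begin{lemma}\label{lem:search}
This search halts if and only if Statement~\ref{st} is false.
\end{lemma}

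\begin{proof}
Every listed line is obtainable, so halting refutes the statement. Suppose the
search never halts. We have $L*(A:A)=L$ for every $L$. So a round in which
$\ell_t$ is the seed $A:A$ appends fresh copies of $\ell_1,\dots,\ell_t$,
including $A:A$ itself. There are therefore infinitely many such rounds, and every
listed line is listed infinitely often. If $L$ and $M$ are listed, then some copy
of $M$ comes after $L$, and its round appends $L*M$. Thus every obtainable line is
some $\ell_t$, and none begins with $T$ and $\in$.
\end{proof}

\section{Compilation and Processing}\label{sec:machine}

\subsection{Concept}

The tape holds a \emph{text}, which is a word in the sixteen letters, and two
\emph{pointers} $p$ and $q$ into the text. We write $[p]$ and $[q]$ for the letters
they point to. Each letter occupies a block of seven cells:
\[
\begin{array}{|c|c|c|c|}
\hline
\text{cell }1 & \text{cell }2 & \text{cell }3 & \text{cells }4\text{--}7\\
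\hline
1 & 1\text{ iff $p$ is here} & 1\text{ iff $q$ is here} &
\text{the letter's code}\\
\hline
\end{array}
\]
The codes are $0000,\dots,1111$, in the order in which the letters were listed. The
rest of the tape is $0$. Between instructions, the tape head rests on cell 1 of the
first empty block to the right of the text. There are three instructions.
\begin{itemize}
\item \emph{Append} a given letter to the text.
\item \emph{Move} a given pointer one letter to the right (\emph{advance}) or left
(\emph{retreat}).
\item \emph{Test} whether given cells to the right of a given pointer's flag, within
its block, hold given bits, and branch on the answer. One test can examine a whole
letter, or one bit of a letter, or whether $p=q$.
\end{itemize}

\begin{lemma}\label{lem:cost}
A flowchart of these instructions that keeps its pointers within the text can be
run by a Turing machine with 7 states for each append and at most 27 states for
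each move or test.
\end{lemma}

\begin{proof}
An append writes seven fixed bits while moving right, using 7 states.

A \emph{seek} travels in a fixed direction, changing nothing, and stops on the
first cell that has a given position in its block and holds a given bit. It uses a
cycle of 7 states, one for each position, and can be entered at any position. A
leftward seek from the resting place finds either pointer's flag. A rightward seek
for a $0$ in cell 1, which we call a \emph{return}, finds the resting place.

A move seeks the flag (7 states), clears it and walks seven cells (7), sets the
new flag (1), and returns (7). This makes 22 states.

A test seeks the flag (7) and walks right through the rest of the block, checking
bits (at most 6). It enters one return at the first mismatch, and a different
return if there is no mismatch ($7+7$). This makes at most 27 states.

The last transition of each return leads to the first state of the next
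instruction, or halts, so jumps cost nothing. Finally, the transition that ends a
seek does not move the tape head, which our model forbids. It is followed by a halt
or by a transition that does move, and we merge the two. This adds no states.
\end{proof}

\subsection{The Printer}

The machine begins by appending two semicolons and then the 36 seeds, each followed
by a semicolon. In the third block it writes both flags as $1$, which places $p$
and $q$ on the head of $\ell_1$. The number of appends is
\[
2+(21+492)+2\cdot36=587 .
\]

\subsection{The Processor}

We count a semicolon as part of the line it ends, and use three abbreviations.
\begin{itemize}
\item To \emph{rewind} a pointer, retreat it one or more times until it is on a
semicolon, then advance it once (2 moves, 1 test). This takes it from anywhere in a
line to the head of that line. A pointer on the second initial semicolon ends where
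it began.
\item To decide whether $[p]=[q]$, treat the four bits in turn. Test the bit of
$[p]$, and in each of the two branches test the bit of $[q]$ (12 tests).
\item To \emph{copy} $[p]$ or $[q]$, test it against fifteen letters in turn, and
append the letter so identified (15 tests, 16 appends).
\end{itemize}
After the printer, the machine runs the following program.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cp{0.65\textwidth}cc}
\hline
Step & & Moves, tests & Appends\\
\hline
1 & If $[p]\ne T$ or $[q]\ne T$, go to 3. Advance $p$ and $q$. If $[q]$ is $\in$,
    \textbf{halt}. If $[p]$ is not $\to$, go to 3. & 6 & 0\\
2 & Advance $p$. While $[p]=[q]$, advance $p$ and $q$. Then, if $[q]$ is a
    semicolon, append $T$, rewind $q$, and go to 5. & 19 & 1\\
3 & Rewind $p$ and $q$. & 6 & 0\\
4 & Copy $[p]$. If $[p]$ is a semicolon, go to 6. Advance $p$. & 17 & 16\\
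5 & If $[p]\ne[q]$, go to 4. Advance $q$. While $[q]$ is not a semicolon, copy
    $[q]$ and advance $q$. Then rewind $q$, advance $p$, and go to 5. & 34 & 16\\
6 & Rewind $p$, retreat $p$, and rewind $p$. If $[p]$ is not a semicolon, go to 1.
    & 8 & 0\\
7 & Advance $q$ until $[q]$ is a semicolon, then once more. Advance $p$ until
    $p=q$. Go to 1. & 5 & 0\\
\hline
 & Total & 95 & 33\\
\hline
\end{tabular}
\end{center}

\begin{lemma}\label{lem:program}
The program carries out the search of Section~\ref{sec:search}, and its pointers
stay within the text.
\end{lemma}

\begin{proof}
Suppose Step 1 is entered with $p$ on the head of a line $L$ and $q$ on the head of
a line $M=(h:u)$. The program halts there exactly when both heads are $T$ and $u$
begins with $\in$. Assume that it does not halt.

Step 2 is reached exactly when $h=T$ and $L$ has the form $T:{\to}\varphi\psi$. Its
loop compares the words $\varphi\psi\semi$ and $u\semi$. These differ, because
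$\varphi$ cannot be a proper prefix of $u$. So the loop stops with both pointers
still in their lines. It stops with $q$ on a semicolon exactly when $u$ is a prefix
of $\varphi\psi$, that is, when $u=\varphi$. This is the case in which $L*M$
detaches. The program then appends the head $T$ and enters Step 5 with $p$ at the
start of $\psi$. In every other case, Steps 3 and 4 append the head of $L$, and
Step 5 is entered with $p$ at the start of the body of $L$.

Either way, $q$ is now on $h$. Steps 4 and 5 copy the rest of $L$, including its
semicolon, and write $u$ in place of each $h$. So the program reaches Step 6 having
appended $L*M$, with $p$ on the semicolon of $L$ and $q$ on the head of $M$.

If some line precedes $L$, Step 6 moves $p$ to its head and returns to Step 1.
Otherwise $p$ ends on the second initial semicolon, and Step 7 puts both pointers
on the head of the line after $M$. That line exists, since a line has just been
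appended. Thus round $t$ begins with $L=M=\ell_t$, and halts at once if $\ell_t$
begins with $T$ and $\in$. If not, it runs through $L=\ell_t,\dots,\ell_1$ with
$M=\ell_t$, as required.
\end{proof}

\subsection{Cost Analysis}

Let $Z$ be the machine that Lemma~\ref{lem:cost} gives for the printer followed by
the processor.

\begin{center}
\begin{tabular}{lccr}
\hline
 & Appends (7 states each) & Moves, tests (at most 27 each) & States, at most\\
\hline
Printer & 587 & 0 & 4,109\\
Processor & 33 & 95 & 2,796\\
\hline
Total & 620 & 95 & 6,905\\
\hline
\end{tabular}
\end{center}

The count has room to spare: the seeds could be 143 letters longer without taking
$Z$ above 7,910 states.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:search}--\ref{lem:program}, $Z$ halts if and only if
Statement~\ref{st} is false. By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, this
happens if and only if ZFC is inconsistent. All these arguments, including
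(F1)--(F3), are carried out within ZFC, so ZFC proves the equivalence.

(a) Let ZFC be consistent. Then $Z$ runs forever. A ZFC proof of this fact would
give a ZFC proof of $\Con$, contrary to G\"odel's theorem. Now suppose that ZFC
proved $BB(n)\le m$ with $n\ge6905$. By direct computation, ZFC also proves that
$Z$ does not halt within $m$ steps. It would therefore prove that $Z$ runs forever,
which we have just excluded.

(b) If ZFC proved that $Z$ halts, it would prove $\neg\Con$, and
$\mathrm{ZFC}+\Con$ would be inconsistent.
\end{proof}

\section{Future Work}

We have given up states wherever that shortened the argument. For instance, the
printer spends seven states on every four bits, and no two instructions share a
seek. It would be interesting to know how close to the current records one can come
with a proof that is still short enough to check by hand.

\begin{thebibliography}{99}

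\bibitem{BB5} The bbchallenge Collaboration. Determination of the fifth Busy Beaver
value. arXiv:2509.12337, 2025.

\bibitem{wiki} BusyBeaverWiki. Logical independence (article and discussion page).
\url{https://wiki.bbchallenge.org/wiki/Logical_independence}, 2026.

\bibitem{End} H. B. Enderton. \emph{A Mathematical Introduction to Logic}, second
edition. Academic Press, 2001.

\bibitem{Jech} T. Jech. \emph{Set Theory}, third millennium edition. Springer, 2003.

\bibitem{Kun} K. Kunen. \emph{Set Theory: An Introduction to Independence Proofs}.
North-Holland, 1980.

\bibitem{Meg} N. Megill. A finitely axiomatized formalization of predicate calculus
with equality. \emph{Notre Dame J. Formal Logic} 36 (1995), 435--453.

\bibitem{MW} N. Megill and D. A. Wheeler. \emph{Metamath: A Computer Language for
Mathematical Proofs}. Lulu Press, 2019.

\bibitem{Monk} J. D. Monk. Substitutionless predicate logic with identity.
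\emph{Arch. Math. Logik Grundlagenforsch.} 7 (1965), 102--121.

\bibitem{OR} S. O'Rear. Metamath Turing machines. Software repository,
\url{https://github.com/sorear/metamath-turing-machines}.

\bibitem{Rie} J. Riebel. \emph{The Undecidability of BB(748)}. Bachelor's thesis,
University of Augsburg, 2023.

\bibitem{Smu} R. M. Smullyan. \emph{Theory of Formal Systems}. Princeton University
Press, 1961.

\bibitem{Tar} A. Tarski. A simplified formalization of predicate logic with
identity. \emph{Arch. Math. Logik Grundlagenforsch.} 7 (1965), 61--79.

\bibitem{vW} A. van Wijngaarden. \emph{Orthogonal Design and Description of a Formal
Language}. Report MR 76, Mathematisch Centrum, Amsterdam, 1965.

\bibitem{YA} A. Yedidia and S. Aaronson. A relatively small Turing machine whose
behavior is independent of set theory. \emph{Complex Systems} 25 (2016);
arXiv:1605.04343.

\end{thebibliography}
\end{document}
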